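# Total generalized variation denoising creates no new jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ minimize $\frac12\|u-f\|_{L^2}^2+\mathrm{TGV}^k_\alpha(u)$ for a scalar datum $f\in BV\cap L^2$. We prove that the jump set of $u$ is contained in that of $f$ up to an $\mathcal H^{n-1}$-null set, and that no jump grows. This holds in every dimension and for every order $k$, with no assumption on the solution. It settles a problem left open by Valkonen and by Chambolle and Łasica. We also treat locally bounded vector-valued data, more general norms and fidelities, and the TGV gradient flow. The proof constructs dual fields through an $L\log L$ relaxation and compares them with their translates.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. The second-order total generalized variation of Bredies, Kunisch and Pock [BKP] is
$$
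\mathrm{TGV}^2_\alpha(u)=\min_{w\in BD(\Omega)}\ \alpha_1|Du-w|(\Omega)+\alpha_0|Ew|(\Omega),
$$
where $Ew$ is the symmetrized gradient. It is a standard replacement for total variation in imaging. The *jump inclusion problem* asks whether denoising with it can create edges: if $f\in BV(\Omega)\cap L^2(\Omega)$ and $u$ minimizes $\frac12\|u-f\|_{L^2}^2+\mathrm{TGV}^2_\alpha(u)$, is
$$
\mathcal H^{n-1}(J_u\setminus J_f)=0\,?\tag{1}
$$
Here $J_u$ is the approximate jump set of $u$.

### Previous results

For scalar total variation, (1) is due to Caselles, Chambolle and Novaga [CCN]; see [CJN] for jump sizes and the gradient flow. These proofs use level sets and the coarea formula, which TGV lacks. One-dimensional TGV denoising is analysed in [PB].

For $n\ge2$, the best results on TGV that I know of are the following.

* Valkonen [V2], building on [V1], proved (1) under three assumptions on the unknown solution: $u$ is locally bounded, the optimal $w$ belongs to $BV_{\rm loc}$, and $w$ has no tangential jump on $J_u$.
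* Chambolle and Łasica [CL] proved (1), with a bound on jump sizes, for scalar or vectorial regularizers that are differentiable along inner variations. They also covered a *smoothed* version of TGV, for bounded solutions. They state that the exact TGV case remains open.

Even the boundedness assumption is a real restriction, since the methods that give $L^\infty$ bounds for total variation do not appear to extend to TGV [BIM].

### Setting

Fix $n,m,k\ge1$. Let $V_j$ be the space of symmetric $j$-linear maps $(\mathbb R^n)^j\to\mathbb R^m$, with the Frobenius product "$\cdot$" and norm $|\cdot|$. Thus $V_0=\mathbb R^m$ and $V_1=\mathbb R^{m\times n}$. Write $\iota_h:V_j\to V_{j-1}$ for contraction with $h\in\mathbb R^n$, and $\iota_l$ for contraction with the $l$-th basis vector.

Let $BD_j$ be the space of $v\in L^1(\Omega;V_j)$ whose symmetrized gradient $Ev$ is a finite measure. In particular $BD_0=BV$. For $w=(w_0,\dots,w_{k-1})\in\prod_j BD_j$, put $w_k=0$ and
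$$
P_jw=Ew_{j-1}-w_j\qquad(1\le j\le k).
$$
Given norms $N_j$ on $V_j$, define
$$
R(u)=\inf\Big\{\sum_{j=1}^k\int_\Omega N_j(P_jw)\ :\ w_0=u\Big\}.
$$
For $N_j=\alpha_{k-j}|\cdot|$ this is exactly $\mathrm{TGV}^k_\alpha$ [BH, Theorem 3.5].

For $\sigma,p\in V_j$, let $M(\sigma,p)$ be the $n\times n$ matrix with entries $\iota_i\sigma\cdot\iota_lp$. We assume that for every $j$ and every $p\in V_j$,
$$
M(\sigma-\sigma',p)=0\quad\text{whenever }\sigma,\sigma'\in\partial N_j(p).\tag{N}
$$
This is a pointwise analogue of the differentiability condition of [CL]. It holds for every norm that is differentiable away from $0$, and hence for exact TGV. It also holds for the nuclear norm on $V_1$, since there $M(\sigma,p)=\sigma^Tp=(p^Tp)^{1/2}$ for every subgradient $\sigma$ at $p$.

Let $\psi:\mathbb R^m\to[0,\infty)$ be strictly convex and $C^1$, with
$$c|\xi|^q-C\le\psi(\xi)\le C(1+|\xi|^q)$$
for some $1<q<\infty$ and $c,C>0$. For $f\in L^q(\Omega;\mathbb R^m)$, let $u$ be the unique minimizer of
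$$
\int_\Omega\psi(u-f)\,dx+R(u).\tag{2}
$$
Traces $u^\pm$ and $f^\pm$ on $J_u$ are taken with respect to the same unit normal $\nu$.

### New results

**Theorem 1.** *Let $f\in L^q\cap BV_{\rm loc}(\Omega;\mathbb R^m)$, and let $u$ minimize (2). Assume one of the following:*

* *(a) $m=1$ and $\psi'$ is uniformly continuous;*
* *(b) $f$ is locally bounded and $D\psi$ is uniformly continuous;*
* *(c) $f$ and $u$ are locally bounded.*

*Then*
$$
\big(D\psi(u^+-f^+)-D\psi(u^--f^-)\big)\cdot(u^+-u^-)\le0\qquad\mathcal H^{n-1}\text{-a.e. on }J_u.\tag{3}
$$
*In particular, $\mathcal H^{n-1}(J_u\setminus J_f)=0$. For $\psi=\frac12|\cdot|^2$, inequality (3) reads*
$$|u^+-u^-|^2\le(f^+-f^-)\cdot(u^+-u^-),$$
*so that $|u^+-u^-|\le|f^+-f^-|$.*

Case (a) answers (1) completely. Cases (a) and (b) include $\psi=|\cdot|^q$ for $1<q\le2$, and they assume nothing about $u$ or $w$. Inequality (3) is the one obtained in [CL] for differentiable regularizers.

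**Theorem 2.** *Let $f\in L^2\cap BV_{\rm loc}\cap L^\infty_{\rm loc}(\Omega;\mathbb R^m)$, and let $u(t)$ be the $L^2$ gradient flow of $R$ with $u(0)=f$. For every $t>0$,*
$$|u(t)^+-u(t)^-|\le|f^+-f^-|\qquad\mathcal H^{n-1}\text{-a.e. on }J_{u(t)}.$$
*In particular, $\mathcal H^{n-1}(J_{u(t)}\setminus J_f)=0$.*

We make no claim about unbounded vector-valued data or about the Cantor part of $Du$.

### Method

As a technical device we use the relaxation of Clason and Unterberger [CU] for total variation: add a small $L\log L$ term, use duality in the resulting non-reflexive Orlicz–Sobolev space, and let the term vanish. We apply this at every level of the TGV cascade. It yields bounded dual fields that asymptotically calibrate a sequence of primal fields whose symmetrized gradients are functions (Section 3).

We then compare these fields with their translates, in place of the inner variations used in [V2, CL]. The obstacle is that differences of $w$ involve the full gradient, which $Ew$ does not control in $L^1$. Identity (5) below splits such a difference into a controlled part and a symmetrized gradient, and the latter can be moved onto the dual field. This device comes from the theory of stress regularity in perfect plasticity, due to Seregin and to Bensoussan and Frehse; see [FS, BF].

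The outcome is an $o(|h|)$ translation estimate (Section 4), from which slicing extracts the jumps (Section 5). Unbounded data need an additional truncation argument (Section 6).

## 2. Preliminaries

Let $h\odot{}$ denote the adjoint of $\iota_h$, and let $\operatorname{div}=\sum_l\iota_l\partial_l$. For a smooth scalar $\eta$ we have $E(\eta v)=\eta Ev+\nabla\eta\odot v$.

Suppose that $\varphi,E\varphi\in L^1_{\rm loc}$, that $\tau$ is bounded, and that one of $\varphi,\tau$ has compact support. Mollifying $\varphi$ gives
$$
\int\tau\cdot E\varphi=-\int\operatorname{div}\tau\cdot\varphi,\tag{4}
$$
provided that either $\operatorname{div}\tau$ is bounded, or $\operatorname{div}\tau\in L^{q'}_{\rm loc}$ and $\varphi\in L^q_{\rm loc}$.

Set
$$\delta_hv(x)=v(x+h)-v(x),\qquad A_hv(x)=\int_0^1v(x+sh)\,ds.$$
These operators are used on compact subsets of $\Omega$, for small $h$.

If $v$ takes values in $V_{j-1}$, then by definition
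$$
j\,Ev(h,a_2,\dots,a_j)=\partial_hv(a_2,\dots,a_j)+\sum_{i=2}^j\partial_{a_i}v(h,a_2,\dots,\widehat{a_i},\dots,a_j).
$$
That is, $j\,\iota_hEv=\partial_hv+(j-1)E(\iota_hv)$. Since $\delta_h=A_h\partial_h$, we obtain
$$
\delta_hv=j\,\iota_hA_hEv-(j-1)\,E(\iota_hA_hv)\tag{5}
$$
in distributions. The last term is absent for $j=1$. If $j\ge2$ and $v,Ev\in L^1$, then (5) shows that $E(\iota_hA_hv)$ is locally integrable.

For $\sigma\in L^\infty(\Omega)$, $z\in L^1(\Omega)$ and compact $S\subset\Omega$,
$$
\int_S|\delta_h\sigma|\,A_h|z|\,dx\to0\qquad(h\to0).\tag{6}
$$
Indeed, $A_h|z|\to|z|$ in $L^1(S)$, while $\delta_h\sigma$ is bounded and tends to $0$ in measure.

We use the theorem of Bredies [B] that $BD_j$ embeds compactly in $L^1(\Omega;V_j)$. It implies
$$
\sum_{j=0}^{k-1}\big(\|w_j\|_1+|Ew_j|(\Omega)\big)\le C\Big(\|w_0\|_1+\sum_{j=1}^k|P_jw|(\Omega)\Big).\tag{7}
$$
To see this, it suffices to bound $\sum_j\|w_j\|_1$. If no such bound held, there would be a sequence with $\sum_j\|w_j\|_1=1$ along which the bracket on the right tends to $0$. It is bounded in $\prod_j BD_j$, so a subsequence converges in $L^1$. The limit satisfies $w_0=0$ and $w_j=Ew_{j-1}$. It therefore vanishes, a contradiction.

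Let $W=\{w\in\prod_jBD_j:w_0\in L^q\}$ and
$$
\mathcal N(w)=\sum_{j=1}^k\int_\Omega N_j(P_jw),\qquad \mathcal F(w)=\int_\Omega\psi(w_0-f)+\mathcal N(w).
$$
By (7) and the direct method, $R$ is lower semicontinuous in $L^1$ and $\mathcal F$ has a minimizer in $W$. By strict convexity of $\psi$, all minimizers have the same component $w_0$, which is the minimizer $u$ of (2).

## 3. Orlicz relaxation and dual fields

Let $K_j=\partial N_j(0)$ be the dual unit ball. For $\sigma\in K_j$ and $p\in V_j$, define the duality gap
$$d_j(\sigma,p)=N_j(p)-\sigma\cdot p\ge0.$$
In Sections 3 and 4 we assume only that $f\in L^q$. Put $g=D\psi(u-f)$. Convexity and the growth bound give $|D\psi(\xi)|\le C(1+|\xi|^{q-1})$, so $g\in L^{q'}$.

**Proposition 3.** *There exist $w\in W$ with $w_0=u$, fields $\sigma_j\in L^\infty(\Omega;K_j)$ for $1\le j\le k$, and $w^\gamma\in W$, indexed by a sequence $\gamma\downarrow0$, such that $p_j^\gamma:=P_jw^\gamma\in L^1$ and the following hold.*

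*(i) We have $w^\gamma\to w$ in $L^1$ and $u^\gamma:=w_0^\gamma\to u$ in $L^q$. With $C$ independent of $f$,*
$$\limsup_\gamma\sum_j\big(\|w_j^\gamma\|_1+\|Ew_j^\gamma\|_1\big)\le C\big(\|u\|_1+R(u)\big).$$

*(ii) With $\sigma_0:=-g$, we have $\operatorname{div}\sigma_j=-\sigma_{j-1}$ for $1\le j\le k$.*

*(iii) We have $d_j(\sigma_j,p_j^\gamma)\to0$ in $L^1(\Omega)$ for $1\le j\le k$.*

**Proof.** *Step 1: smooth fields give the same infimum.* Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\theta_i\ge0$ on $\overline\Omega$ and nonnegative mollifiers $\rho_i$, supported in suitable cones inside the unit ball, with the following property. For small $\varepsilon$, we have $x-\varepsilon\operatorname{supp}\rho_i\subset\Omega$ whenever $x\in\overline\Omega$ lies within distance $\varepsilon$ of $\operatorname{supp}\theta_i$.

For $\zeta\in W$, put $\zeta^\varepsilon=\sum_i\rho_{i,\varepsilon}*(\theta_i\zeta)\in C^\infty(\overline\Omega)$. Then $\zeta_0^\varepsilon\to\zeta_0$ in $L^q$, and in $\Omega$
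$$
P_j\zeta^\varepsilon=\sum_i\rho_{i,\varepsilon}*(\theta_iP_j\zeta)+\sum_i\rho_{i,\varepsilon}*(\nabla\theta_i\odot\zeta_{j-1}).
$$
The integral of $N_j$ of the first sum is at most $\int N_j(P_j\zeta)$. The second sum tends to $0$ in $L^1$, because $\sum_i\nabla\theta_i=0$. Hence $\inf_{C^\infty(\overline\Omega)}\mathcal F=\min_W\mathcal F$.

*Step 2: relaxation.* Let $\Lambda(p)=|p|\log(1+|p|)$, the smooth variant of the correction used in [CU]. It is convex and $C^1$, and
$$
\Lambda(2p)\le4\Lambda(p),\qquad D\Lambda(p)\cdot p\ge0,\qquad |D\Lambda(p)|\,|p'|\le|p'|+\Lambda(p)+\Lambda(p').\tag{8}
$$
Let $X$ be the vector space of $\zeta\in W$ such that $P_j\zeta\in L^1$ and $\Lambda(P_j\zeta)\in L^1$ for all $j$. On $X$ consider
$$\mathcal F_\gamma(\zeta)=\mathcal F(\zeta)+\gamma\sum_j\int_\Omega\Lambda(P_j\zeta).$$
Along a minimizing sequence the fields $P_j\zeta$ are uniformly integrable. So (7), the Dunford–Pettis theorem and lower semicontinuity give a minimizer $w^\gamma\in X$.

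For smooth $\zeta$ we have $\mathcal F(w^\gamma)\le\mathcal F_\gamma(w^\gamma)\le\mathcal F_\gamma(\zeta)\to\mathcal F(\zeta)$. By Step 1,
$$
\mathcal F(w^\gamma)\to\min\mathcal F,\qquad\gamma\int\Lambda(p_j^\gamma)\to0.\tag{9}
$$
Along a sequence, $w^\gamma$ converges in $L^1$ and almost everywhere to a minimizer $w$ of $\mathcal F$, so $w_0=u$.

Both terms of $\mathcal F$ are lower semicontinuous and their sum converges. Hence
$$\mathcal N(w^\gamma)\to R(u),\qquad\int\psi(u^\gamma-f)\to\int\psi(u-f).$$
Since $|u^\gamma-u|^q\le C(1+\psi(u^\gamma-f)+\psi(u-f))$, generalized dominated convergence gives $u^\gamma\to u$ in $L^q$. Consequently $g^\gamma:=D\psi(u^\gamma-f)\to g$ in $L^{q'}$. Together with (7), this proves (i).

*Step 3: duality.* By (8) and dominated convergence, the derivative of $\mathcal F_\gamma-\mathcal N$ at $w^\gamma$ in a direction $\zeta\in X$ is
$$
\ell(\zeta)=\int g^\gamma\cdot\zeta_0+\gamma\sum_j\int D\Lambda(p_j^\gamma)\cdot P_j\zeta.
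$$
Minimality and the triangle inequality give $-\ell(\zeta)\le\mathcal N(\zeta)$ for all $\zeta\in X$. Thus $-\ell$ depends only on $(P_j\zeta)_j\in\prod_jL^1(\Omega;V_j)$. The Hahn–Banach theorem provides $\sigma_j^\gamma\in L^\infty(\Omega;K_j)$ with
$$-\ell(\zeta)=\sum_j\int\sigma_j^\gamma\cdot P_j\zeta\qquad(\zeta\in X).$$

Pass to a subsequence such that $\sigma_j^\gamma$ converges weakly-$*$ to some $\sigma_j\in L^\infty(\Omega;K_j)$. For fixed $\zeta$, the logarithmic term in $\ell(\zeta)$ tends to $0$ by (8) and (9). Therefore
$$
\int g\cdot\zeta_0+\sum_j\int\sigma_j\cdot P_j\zeta=0\qquad(\zeta\in X).\tag{10}
$$
Taking $\zeta\in C_c^\infty$ gives (ii).

Finally, differentiating $t\mapsto\mathcal F_\gamma(tw^\gamma)$ at $t=1$ gives
$$\mathcal N(w^\gamma)=-\ell(w^\gamma)\le-\int g^\gamma\cdot u^\gamma.$$
Combining this with (10) for $\zeta=w^\gamma$, we obtain
$$
0\le\sum_j\int d_j(\sigma_j,p_j^\gamma)\le\int(g-g^\gamma)\cdot u^\gamma\to0.
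$$
This is (iii). ∎

We fix these objects from now on. The limit $\gamma\to0$ is always taken before $h\to0$.

## 4. The translation estimate

The fields $Ew^\gamma_{j-1}$ may concentrate as $\gamma\to0$, so (6) does not apply to them uniformly. The following lemma is the substitute.

**Lemma 4.** *For compact $S\subset\Omega$ and $1\le j\le k$, let*
$$
\Theta_j^\gamma(h)=\int_S\int_0^1\big|M\big(\delta_h\sigma_j(x),\,Ew^\gamma_{j-1}(x+sh)\big)\big|\,ds\,dx,\qquad\Theta_j(h)=\limsup_\gamma\Theta_j^\gamma(h).
$$
*Then $\Theta_j^\gamma(h)\le C\|Ew_{j-1}^\gamma\|_1$, and $\Theta_j(h)\to0$ as $h\to0$.*

**Proof.** The first bound holds because $|M(\sigma,p)|\le|\sigma||p|$ and $K_j$ is bounded.

Write $Ew_{j-1}^\gamma=p_j^\gamma+w_j^\gamma$. Since $w_j^\gamma\to w_j$ in $L^1$, the contribution of $w_j^\gamma$ to $\Theta_j(h)$ tends to $0$ by (6). It remains to treat $p_j^\gamma$.

Choose $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ near $S$. For small $y$, put
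$$
\Delta^\gamma(y)=\int\chi(x)\,d_j\big(\sigma_j(x+y),p_j^\gamma(x)\big)\,dx=\int\chi\,d_j(\sigma_j,p_j^\gamma)-\int\chi\,\delta_y\sigma_j\cdot p_j^\gamma .
$$
These numbers are bounded uniformly in $\gamma$ and $y$. By (4) and Proposition 3, they converge as $\gamma\to0$ to
$$
\Delta(y)=-\int\chi\,\delta_y\sigma_{j-1}\cdot w_{j-1}+\int\delta_y\sigma_j\cdot\big(\nabla\chi\odot w_{j-1}+\chi w_j\big).
$$
Translations are weakly-$*$ continuous on $L^\infty$ and continuous on $L^{q'}$. Hence $\Delta(y)\to0$ as $y\to0$.

For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$
|M(\sigma-\sigma',p)|\le\varepsilon|p|+C_\varepsilon\big(d_j(\sigma,p)+d_j(\sigma',p)\big)\qquad(\sigma,\sigma'\in K_j,\ p\in V_j).\tag{11}
$$
Indeed, by homogeneity we may take $|p|=1$. The two gaps vanish together only if $\sigma,\sigma'\in\partial N_j(p)$. By (N), their sum is therefore bounded below by a positive constant on the compact set where $|M(\sigma-\sigma',p)|\ge\varepsilon$.

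Apply (11) with $\sigma=\sigma_j(x+h)$, $\sigma'=\sigma_j(x)$ and $p=p_j^\gamma(x+sh)$, and take $x+sh$ as the new variable. The contribution of $p_j^\gamma$ to $\Theta_j^\gamma(h)$ is at most
$$
\varepsilon\|p_j^\gamma\|_1+C_\varepsilon\int_0^1\big(\Delta^\gamma((1-s)h)+\Delta^\gamma(-sh)\big)\,ds.
$$
Let $\gamma\to0$, using dominated convergence. Then let $h\to0$, and finally $\varepsilon\to0$. ∎

We also need approximate monotonicity. Write $r_j^\gamma=d_j(\sigma_j,p_j^\gamma)$. Since $\sigma\cdot p\le N_j(p)$ for $\sigma\in K_j$,
$$
\delta_h\sigma_j(x)\cdot\delta_hp_j^\gamma(x)\ge-r_j^\gamma(x)-r_j^\gamma(x+h).\tag{12}
$$
The right side tends to $0$ in $L^1$ as $\gamma\to0$.

**Proposition 5.** *Let $0\le\eta\in C_c^\infty(\Omega)$ and $S=\operatorname{supp}\eta$. For $|h|<\frac12\operatorname{dist}(S,\partial\Omega)$,*
$$
\int\eta\,\delta_hg\cdot\delta_hu\,dx\le|h|\,\omega(h),
$$
*where $\omega(h)\to0$ as $h\to0$, and $0\le\omega(h)\le C_\eta(\|u\|_1+R(u))$ with $C_\eta$ independent of $f$.*

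**Proof.** Put $\tau_j=\iota_{\nabla\eta}\delta_h\sigma_j$. Apply (4) to $\delta_h\sigma_j$ and $\eta\,\delta_hw_{j-1}^\gamma$. By Proposition 3(ii),
$$
\int\eta\,\delta_h\sigma_j\cdot\delta_hp_j^\gamma=\int\eta\,\delta_h\sigma_{j-1}\cdot\delta_hw_{j-1}^\gamma-\int\eta\,\delta_h\sigma_j\cdot\delta_hw_j^\gamma-\int\tau_j\cdot\delta_hw_{j-1}^\gamma.
$$
The sum over $j$ telescopes. Since $\sigma_0=-g$ and $w_k^\gamma=0$, inequality (12) gives
$$
\int\eta\,\delta_hg\cdot\delta_hu\le\limsup_\gamma\sum_{j=1}^k\Big|\int\tau_j\cdot\delta_hw_{j-1}^\gamma\Big|.\tag{13}
$$

Contractions of a symmetric tensor commute. For $j\ge2$ we therefore have
$$
\operatorname{div}\tau_j=\sum_l\iota_l\,\iota_{\nabla\partial_l\eta}\,\delta_h\sigma_j-\iota_{\nabla\eta}\,\delta_h\sigma_{j-1}.
$$
This is a bounded function, because $j-1\ge1$. By (5) and (4),
$$
\int\tau_j\cdot\delta_hw_{j-1}^\gamma=j\int\tau_j\cdot\iota_hA_hEw_{j-1}^\gamma+(j-1)\int\operatorname{div}\tau_j\cdot\iota_hA_hw_{j-1}^\gamma ,
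$$
where the last term is absent for $j=1$.

Since $\iota_a\sigma\cdot\iota_hp=a^TM(\sigma,p)h$, the first integral on the right has modulus at most $\|\nabla\eta\|_\infty|h|\,\Theta_j^\gamma(h)$. Thus (13) gives the asserted inequality with
$$
\omega(h)=C_\eta\sum_{j=1}^k\Theta_j(h)+C_\eta\sum_{j=2}^k\int_S\big(|\delta_h\sigma_j|+|\delta_h\sigma_{j-1}|\big)A_h|w_{j-1}|.
$$
This tends to $0$ by Lemma 4 and (6). The uniform bound follows from Proposition 3(i), since only the bounded fields $\sigma_1,\dots,\sigma_k$ occur in $\omega$. ∎

## 5. From translations to jumps

Let $B$ be the unit ball of $\mathbb R^n$. The next lemma concerns arbitrary $BV$ functions. The auxiliary field $z$ is needed only in Section 6.

**Lemma 6.** *Let $u,f\in BV_{\rm loc}(\Omega;\mathbb R^m)$ and $z\in L^1(\Omega;V_1)$. Put $Y=(u,f)$, $a_h=\iota_hA_hz$ and $\lambda=\mathcal H^{n-1}|_{J_u}$. Let $H:\mathbb R^{2m}\times\mathbb R^{2m}\times\mathbb R^m\to\mathbb R$ be continuous, with $H(y,y',0)=H(y',y,0)$, and set*
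$$H_h(x)=H\big(Y(x+h),Y(x),a_h(x)\big).$$
*Suppose that on a ball $U\Subset\Omega$ the following hold.*

*(H1) There is $L\ge0$ such that, for all small $h$, $H_h\ge-L(|\delta_hf|+|a_h|)$ a.e. on $U\cap(U-h)$.*

*(H2) There is a finite measure $\mu\ge0$, singular with respect to $\lambda$, such that*
$$
\limsup_{t\downarrow0}\frac1t\int_B\int\eta\,H_{te}\,dx\,de\le\int\eta\,d\mu\qquad\text{for all }0\le\eta\in C_c^\infty(U).
$$

*Then $H(Y^+,Y^-,0)\le0$ holds $\lambda$-a.e. in $U$.*

**Proof.** For $y=(b,s)$ and $y'=(b',s')$, define the continuous function
$$G(y,y',a)=\max\{0,\ H(y,y',a)+L|s-s'|+L|a|\}.$$
Define $G_h$ in the same way as $H_h$. By (H1), $G_h=H_h+L|\delta_hf|+L|a_h|$ a.e. on $\operatorname{supp}\eta$ for small $h$.

Fix $e\in B\setminus\{0\}$. We use the slicing theorem for $BV$ functions [AFP, Theorems 3.107 and 3.108]. On almost every line $\Gamma$ parallel to $e$, the restriction of $Y$ is locally $BV$, and its one-sided limits at each point of $J_u\cap\Gamma$ are $Y^+$ and $Y^-$ in some order. Also, $z$ is integrable on almost every such line. On these lines $a_{te}(x)=\int_0^t\iota_ez(x+se)\,ds$ tends to $0$ locally uniformly.

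Let $x_0\in J_u\cap\Gamma$. On the segment $\{x_0-se:0<s<t\}$, which has length $t|e|$, the function $G_{te}$ tends essentially uniformly to $G(Y^+(x_0),Y^-(x_0),0)$. For finitely many points $x_0$, these segments are disjoint when $t$ is small. Since $G\ge0$,
$$
\liminf_{t\downarrow0}\frac1t\int_\Gamma\eta\,G_{te}\,d\mathcal H^1\ge|e|\sum_{J_u\cap\Gamma}\eta\,G(Y^+,Y^-,0).
$$
Integrate over the lines and then over $e$. Fatou's lemma and the area formula for the projection of $J_u$ onto $e^\perp$ give
$$
\liminf_{t\downarrow0}\frac1t\int_B\int\eta\,G_{te}\,dx\,de\ge c_n\int\eta\,G(Y^+,Y^-,0)\,d\lambda,\tag{14}
$$
where $c_n=\int_B|e\cdot\nu|\,de>0$ does not depend on the unit vector $\nu$.

For the upper bound, note that
$$\frac1t\int\eta\,|\delta_{te}f|\le\int A_{-te}\eta\;d|D_ef|,\qquad|a_{te}|\le t\,A_{te}|z|.$$
Let $\kappa$ be the measure $\int_B|D_ef|\,de$. Then (H2) and (14) imply
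$$
c_n\,G(Y^+,Y^-,0)\,\lambda\le\mu+L\kappa+L|B|\,|z|\,\mathcal L^n
$$
as measures on $U$.

On $J_u$ we have $\kappa=c_n|f^+-f^-|\,\lambda$. Both $\mu$ and $\mathcal L^n$ are singular with respect to $\lambda$. Hence $G(Y^+,Y^-,0)\le L|f^+-f^-|$ holds $\lambda$-a.e. By the definition of $G$, this gives $H(Y^+,Y^-,0)\le0$. ∎

### Proof of Theorem 1 in cases (b) and (c)

Take $z=0$ and
$$H\big((b,s),(b',s'),a\big)=\big(D\psi(b-s)-D\psi(b'-s')\big)\cdot(b-b').$$
Then $H_h=\delta_hg\cdot\delta_hu$. Proposition 5 gives (H2) with $\mu=0$.

To check (H1), put $\xi=b-s$, $\xi'=b'-s'$ and $v=s'-s$. The function
$$\Psi(\zeta)=\psi(\zeta)-\psi(\xi')-D\psi(\xi')\cdot(\zeta-\xi')$$
is convex and nonnegative. Therefore
$$
H=D\Psi(\xi)\cdot\big(\xi-(\xi'+v)\big)\ge-\Psi(\xi'+v)\ge-|v|\sup_{|v'|\le|v|}|D\psi(\xi'+v')-D\psi(\xi')|.
$$
On a ball $U\Subset\Omega$ we have $|v|=|\delta_hf|\le2\|f\|_{L^\infty(U)}$. The supremum is then uniformly bounded: in case (b) by uniform continuity, and in case (c) because $\xi'$ is bounded. So (H1) holds, and Lemma 6 gives (3).

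At $\mathcal H^{n-1}$-a.e. point of $J_u\setminus J_f$ we have $f^+=f^-$ and $u^+\ne u^-$. At such a point, strict convexity makes the left side of (3) positive. Hence (3) implies $\mathcal H^{n-1}(J_u\setminus J_f)=0$. ∎

### Proof of Theorem 2

The functional $R$ is convex and lower semicontinuous on $L^2$, and its domain is dense. By [Br, Chapter III], the flow is continuous in $L^2$ on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Moreover, $R(u(s))<\infty$ for all $s>0$, and $-u'(s)\in\partial R(u(s))$ for a.e. $s$.

Since $R(0)=0$, we have $\frac{d}{ds}\frac12\|u(s)\|_2^2\le-R(u(s))$. Thus $\|u(s)\|_1+R(u(s))$ is integrable on $(0,t)$.

For a.e. $s$, the function $u(s)$ minimizes (2) with $\psi=\frac12|\cdot|^2$ and datum $u(s)-u'(s)\in L^2$. The corresponding $g$ is $u'(s)$. By Proposition 5, the positive part of
$$\frac1{|h|}\int\eta\,\delta_hu'(s)\cdot\delta_hu(s)$$
tends to $0$ as $h\to0$, and it has a majorant that is integrable in $s$. Integrating in time and using dominated convergence gives
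$$
\int\eta\,|\delta_hu(t)|^2\le\int\eta\,|\delta_hf|^2+o(|h|).
$$
Apply Lemma 6 to $(u(t),f)$ with $z=0$, $\mu=0$ and $H=|b-b'|^2-|s-s'|^2$. Hypothesis (H1) holds because $f$ is locally bounded. The conclusion is the asserted inequality. ∎

## 6. Unbounded scalar data

It remains to prove case (a) of Theorem 1. Without a bound on $f$, the function $H$ used above need not satisfy (H1). We therefore truncate $\delta_hu$. Before truncating we add a correction, chosen so that the gradient involves only $Ew_1$ and not the full gradient of $w_1$.

Let $m=1$, $\sigma=\sigma_1$ and $T=\tanh$. Thus $T$ is odd, $0<T'\le1$ and $|T(v)|\le\min\{1,|v|\}$. We apply Lemma 6 with $z=w_1$ (which is $0$ if $k=1$) and
$$
H\big((b,s),(b',s'),a\big)=\big(\psi'(b-s)-\psi'(b'-s')\big)\,T(b-b'+a).
$$
Then $H_h=\delta_hg\;T(\delta_hu+a_h)$. Since $T$ preserves signs, the conclusion of Lemma 6 is equivalent to (3), and the jump inclusion follows as before. So it suffices to verify (H1) and (H2).

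### Verification of (H1)

Put $r=(b-s)-(b'-s')$ and $v=s-s'+a$, so that $b-b'+a=r+v$. If $H<0$, then $r$ and $r+v$ have opposite signs. In that case $|r|\le|v|$ and $|r+v|\le|v|$.

Uniform continuity gives $|\psi'(\xi+r)-\psi'(\xi)|\le C(1+|r|)$ for all $\xi$. Hence
$$H\ge-C(1+|v|)\min\{1,|v|\}\ge-2C|v|,$$
which is (H1).

### Verification of (H2)

Pass to a subsequence such that $|Ew_1^\gamma|\,\mathcal L^n$ converges weakly-$*$ to a finite measure $\mu_0$ on $\Omega$. Take its Lebesgue decomposition
$$\mu_0=\theta\,|Du|+\mu_s,\qquad\theta\in L^1(|Du|),\quad\mu_s\perp|Du|.$$
Since $\lambda\ll|Du|$, the measure $\mu_s$ is singular with respect to $\lambda$. We prove (H2) with $\mu$ a constant multiple of $\mu_s$. Fix $0\le\eta\in C_c^\infty(\Omega)$ and put $S=\operatorname{supp}\eta$.

*Step 1: the truncated estimate.* Let
$$v^\gamma=\delta_hu^\gamma+\iota_hA_hw_1^\gamma.$$
We have $\nabla u^\gamma=p_1^\gamma+w_1^\gamma$. By (5) with $j=2$, the terms $\delta_hw_1^\gamma$ cancel in the gradient:
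$$
\nabla v^\gamma=\delta_hp_1^\gamma+2\,\iota_hA_hEw_1^\gamma .
$$
In particular, $\eta\,T(v^\gamma)\in W^{1,1}\cap L^\infty$. Testing $\operatorname{div}\delta_h\sigma=\delta_hg$ with this function gives
$$
\int\eta\,\delta_hg\,T(v^\gamma)=-\int\eta\,T'(v^\gamma)\,\delta_h\sigma\cdot\delta_hp_1^\gamma-2\int\eta\,T'(v^\gamma)\,\delta_h\sigma\cdot\iota_hA_hEw_1^\gamma-\int T(v^\gamma)\,\delta_h\sigma\cdot\nabla\eta .
$$
As $\gamma\to0$, the left side tends to $\int\eta H_h$. By (12), the first term on the right has upper limit at most $0$.

For the last term, use $|T(v^\gamma)|\le|h|\,A_h(|\nabla u^\gamma|+|w_1^\gamma|)$. When $m=j=1$ we have $|M(\sigma,p)|=|\sigma||p|$, so
$$
\int_S|\delta_h\sigma|\,A_h|\nabla u^\gamma|=\Theta_1^\gamma(h).\tag{15}
$$
By Lemma 4 and (6), the upper limit of the modulus of the last term is $o(|h|)$. Thus
$$
\int\eta H_h\le2|h|\,\liminf_\gamma\int\eta\,|\delta_h\sigma|\,A_h|Ew_1^\gamma|+o(|h|).\tag{16}
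$$

*Step 2: averaging over directions.* For small $t>0$, define
$$
Q_t(x)=\int_0^1\int_B\eta(x-ste)\,\big|\sigma(x+(1-s)te)-\sigma(x-ste)\big|\,de\,ds .
$$
For fixed $s\in(0,1)$, the inner integral is continuous in $x$, by continuity of translations in $L^1$. Hence $Q_t\in C_c(\Omega)$. Moreover,
$$0\le Q_t(x)\le C_0\sup_{|y-x|\le t}\eta(y),\qquad C_0=2|B|\,\|\sigma\|_\infty.\tag{17}$$
By Fubini's theorem, every $\rho\in L^1(\Omega)$ satisfies
$$
\int_B\int\eta\,|\delta_{te}\sigma|\,A_{te}\rho\,dx\,de=\int Q_t\,\rho\,dx.\tag{18}
$$
Put $h=te$ in (16) and integrate over $e\in B$. Fatou's lemma, (18) and the continuity of $Q_t$ give
$$
\frac1t\int_B\int\eta\,H_{te}\,dx\,de\le2\int Q_t\,d\mu_0+o(1)\qquad(t\downarrow0).\tag{19}
$$

*Step 3: the error does not charge the jump set.* We use lower semicontinuity of the weighted total variation, then (18) and (15), and then the reverse Fatou lemma for the uniformly bounded functions $\Theta_1^\gamma$:
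$$
\int Q_t\,d|Du|\le\liminf_\gamma\int Q_t\,|\nabla u^\gamma|\le\|\eta\|_\infty\int_B\Theta_1(te)\,de.
$$
The right side tends to $0$ as $t\downarrow0$, by Lemma 4. So the uniformly bounded functions $Q_t$ tend to $0$ in $|Du|$-measure. It follows that $\int Q_t\,\theta\,d|Du|\to0$.

By (17) and (19),
$$
\limsup_{t\downarrow0}\frac1t\int_B\int\eta\,H_{te}\,dx\,de\le2C_0\int\eta\,d\mu_s .
$$
This is (H2) with $\mu=2C_0\mu_s$, and the proof of Theorem 1 is complete. ∎
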